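\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\hc}{\mathcal H}
\newcommand{\mc}{\mathcal M}
\newcommand{\zc}{\mathcal Z}
\newcommand{\li}{\mathsf i}
\newcommand{\lw}{\mathsf w}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{The pairing in Hopf-cyclic cohomology\\ as a wedge product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Nikonov and Sharygin
on the pairing between the Hopf-cyclic cohomologies of a coalgebra and an
algebra, and on its compatibility with the $S$-operation. We show that cyclic
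cocycles are natural alternating forms on the hyperplanes
$t_0+\dots+t_n=0$. The pairing is then the wedge product, and $S$ is the
wedge product with a fixed $2$-form. After this we use the same forms to
compute the cohomology of the truncated noncommutative Weil algebra. The last
section compares our formula with earlier constructions.
\end{abstract}

\tableofcontents

\section{Definitions and notation}
We work over a field $\Bbbk$ of characteristic zero. Fix a Hopf algebra $\hc$
with invertible antipode $\mathsf S$, and a stable anti-Yetter--Drinfeld
module $\mc$, with a right action and a left coaction
$m\mapsto m^{(-1)}\otimes m^{(0)}$.

A cocyclic module $X$ has cofaces $\delta_0,\dots,\delta_{n+1}:X^n\to X^{n+1}$,
codegeneracies $\sigma_0,\dots,\sigma_n:X^{n+1}\to X^n$ and cyclic operators
$\tau:X^n\to X^n$. We use the cosimplicial identities and the following
relations on $X^n$:
\[
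\tau^{n+1}=1,\qquad \tau\delta_0=\delta_{n+1},\qquad
\tau\delta_i=\delta_{i-1}\tau\quad(i\ge1).
\]
On $X^n$ put $\lambda=(-1)^n\tau$, $N=1+\lambda+\dots+\lambda^n$ and
\[
b=\sum_{i=0}^{n+1}(-1)^i\delta_i,\qquad b'=\sum_{i=0}^{n}(-1)^i\delta_i,\qquad
B=N\sigma_{n-1}\tau(1-\lambda).
\]
The cyclic cohomology $HC^*(X)$ is the cohomology of the complex
$\mathrm{Tot}^n=X^n\oplus X^{n-2}\oplus\cdots$ with differential $b+B$. The
$S$-operation is induced by the inclusion
$\mathrm{Tot}^n\subset\mathrm{Tot}^{n+2}$. We take one standard fact from
cyclic theory (\cite{Con2}; \cite{Loday}, \S\S2.1, 2.4, 2.5): \emph{in
characteristic zero the inclusion into $\mathrm{Tot}$ of Connes' complex
\[
C^n_\lambda(X)=\{x\in X^n\mid\lambda x=x\},
\]
with differential $b$, is a quasi-isomorphism.} Cochains, cocycles and
coboundaries will be those of $C_\lambda$.

Let $C$ be a left $\hc$-module coalgebra and $A$ a left $\hc$-module algebra.
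Two cocyclic modules are attached to them in \cite{HKRS}. The first is
$C^n_\hc(C,\mc)=\mc\otimes_\hc C^{\otimes n+1}$. Its coface $\delta_i$,
$i\le n$, comultiplies the factor $c_i$, and
\[
\tau(m\otimes c_0\otimes\dots\otimes c_n)
=m^{(0)}\otimes c_1\otimes\dots\otimes c_n\otimes m^{(-1)}c_0 .
\]
The second, $C^n_\hc(A,\mc)$, is the space of linear functionals on
$\mc\otimes_\hc A^{\otimes n+1}$. Its coface $\delta_i$, $i\le n$, multiplies
the arguments $a_i$ and $a_{i+1}$, and
\[
(\tau f)(m,a_0,\dots,a_n)
=f(m^{(0)},\mathsf S^{-1}(m^{(-1)})a_n,a_0,\dots,a_{n-1}).
\]
Their cyclic cohomologies are $HC^*_\hc(C,\mc)$ and $HC^*_\hc(A,\mc)$. For
$\hc=\mc=\Bbbk$ the second module is the usual module $C^*(A)$, which
defines $HC^*(A)$.

Assume that $C$ acts on $A$, with
\begin{equation}\label{action}
c(aa')=c^{(1)}(a)\,c^{(2)}(a'),\qquad (hc)(a)=h(c(a)).
\end{equation}
Khalkhali and Rangipour \cite{KR} extended the Connes--Moscovici
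characteristic map \cite{CM,HKRS} to a pairing
\begin{equation}\label{pairing}
HC^p_\hc(C,\mc)\otimes HC^q_\hc(A,\mc)\longrightarrow HC^{p+q}(A),
\end{equation}
using universal differential calculi and vanishing cycles. The main theorem
of Nikonov and Sharygin (\cite{NS}, Theorem~14) provides such a pairing that
commutes with $S$ in each variable. Their proof develops the method of Quillen
\cite{Quil} and Crainic \cite{Crain}. It passes through the Weil algebra of
$C$, towers of $X$-complexes and higher traces.

Two shorter constructions followed, and they are the closest to ours. Both
start from the evaluation map $\Psi$ recalled in section~\ref{s3}, which
reduces the problem to finding an external product in cyclic cohomology.
Rangipour \cite{Ran} obtains this product from the cyclic Eilenberg--Zilber
theorem. Kaygun \cite{Kay1} obtains it, in any characteristic, from Connes'
theorem \cite{Con1} that cyclic cohomology is an $\mathrm{Ext}$ functor. The
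relation with $S$ then comes from the description of $S$ as a Yoneda product.

The purpose of this paper is to prove the theorem of \cite{NS} with none of
these tools except $\Psi$. We write cocycles as alternating forms, so that
their product is associative and graded commutative before passing to
cohomology. The whole proof is in sections~\ref{s2} and~\ref{s3}. The other two
sections are complements. Section~\ref{s4} reproves the remaining theorem of
\cite{NS}, on the Weil algebra, and section~\ref{s5} relates our pairing to
those of \cite{KR} and \cite{NS}. We do not treat the bivariant interpretation
given in \cite{NS}, but we recover the cap-product derived from it.

\section{Cyclic cocycles and alternating forms}\label{s2}
Let $\zc$ be the category of the sets $[n]=\{0,\dots,n\}$, $n\ge0$, and the
injections that preserve the cyclic order. Each of its morphisms is uniquely
a rotation followed by an increasing injection. A functor from $\zc$ to vector
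spaces is called a \emph{$\zc$-module}. Every cocyclic module is a
$\zc$-module: $\delta_i$ corresponds to the increasing injection that omits
$i$, and $\tau$ to the rotation $j\mapsto j-1$. The complex $C_\lambda(X)$
makes sense for every $\zc$-module, and we still call its cohomology $HC^*(X)$.

Tensor products and exterior powers are taken degree by degree, so that
$(X\otimes Y)^n=X^n\otimes Y^n$. The constant $\zc$-module is denoted by
$\Bbbk$. For $x\in X^p$ and $i_0<\dots<i_p$ in $[n]$, let
$x_{i_0\dots i_p}\in X^n$ be the image of $x$ under the injection
$r\mapsto i_r$.

\subsection{Forms and their wedge product}
Let $E^n$ be the space with basis $e_0,\dots,e_n$, and let $V^n\subset E^n$ be
the hyperplane on which the sum of the coordinates is zero. Both $E$ and $V$
are $\zc$-modules, an injection $g$ acting by $e_i\mapsto e_{g(i)}$.

\begin{df}
A $p$-form with values in a $\zc$-module $X$ is a morphism $\Lambda^pV\to X$.
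In other words, it is a family of alternating $p$-linear maps from $V^n$ to
$X^n$, $n\ge0$, compatible with the morphisms of $\zc$.
\end{df}

\begin{lemma}\label{forms}
Evaluation at $(e_1-e_0,\dots,e_p-e_0)$ in degree $p$ identifies the $p$-forms
with the $p$-cocycles of $X$. The form of a cocycle $x$ satisfies
\begin{equation}\label{value}
x(e_{i_1}-e_{i_0},\dots,e_{i_p}-e_{i_0})=x_{i_0\dots i_p}.
\end{equation}
For $p\ge1$, a cocycle is a coboundary if and only if its form extends to a
morphism $\Lambda^pE\to X$.
\end{lemma}
\begin{proof}
Each basis vector $e_{i_0}\wedge\dots\wedge e_{i_p}$ of $\Lambda^{p+1}E^n$ is
the image of $e_0\wedge\dots\wedge e_p$ under a morphism $[p]\to[n]$. Two
morphisms with the same image differ by a rotation of $[p]$, and $\tau$
multiplies $e_0\wedge\dots\wedge e_p$ by $(-1)^p$. So evaluation at this
vector gives
\[
\Hom(\Lambda^{p+1}E,X)=C^p_\lambda(X).
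\]
Under this identification $b$ is composition with the Koszul differential
\begin{align*}
\partial(e_{i_0}\wedge\dots\wedge e_{i_p})
&=\sum_r(-1)^re_{i_0}\wedge\dots\wedge\widehat{e_{i_r}}\wedge\dots\wedge e_{i_p}\\
&=(e_{i_1}-e_{i_0})\wedge\dots\wedge(e_{i_p}-e_{i_0}).
\end{align*}
We have $E^n=\Bbbk e_0\oplus V^n$, and $\partial(e_0\wedge\alpha+\beta)=\alpha$
for $\alpha,\beta\in\Lambda V^n$. Hence the sequence
\[
\Lambda^{p+2}E\xrightarrow{\ \partial\ }\Lambda^{p+1}E
\xrightarrow{\ \partial\ }\Lambda^pV\longrightarrow0
\]
is exact. A $p$-cochain is therefore a cocycle exactly when it equals
$x\circ\partial$ for a $p$-form $x$. This form is unique and satisfies
\eqref{value}. The cochain is the coboundary of $z:\Lambda^pE\to X$ exactly
when $x\circ\partial=z\circ\partial$, that is, when $z$ restricts to $x$.
\end{proof}

From now on we do not distinguish a cocycle from its form. Let $\Alt$ denote
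the signed average of a multilinear map over all permutations of its
arguments. If $x$ is a $p$-form with values in $X$ and $y$ is a $q$-form with
values in $Y$, their wedge product
\[
x\wedge y=\Alt(x\otimes y)
\]
is a $(p+q)$-form with values in $X\otimes Y$. For each $n$ it is the usual
product of alternating forms on $V^n$. So it is associative, and
$y\wedge x=(-1)^{pq}x\wedge y$ under the flip $Y\otimes X\cong X\otimes Y$. By
\eqref{value}, the corresponding cocycle is
\begin{equation}\label{shuffle}
x\wedge y=\binom{p+q}{p}^{-1}\sum_{I,J}\sgn(I,J)\;x_{0I}\otimes y_{0J}.
\end{equation}
The sum is over the decompositions of $\{1,\dots,p+q\}$ into increasing
sequences $I$, $J$ of lengths $p$, $q$, and $\sgn(I,J)$ is the sign of the
permutation $IJ$.

\begin{lemma}\label{ideal}
If $x$ or $y$ is a coboundary, then so is $x\wedge y$.
\end{lemma}
\begin{proof}
By graded commutativity we may assume that $p\ge1$ and that $x$ is the
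restriction of $z:\Lambda^pE\to X$. Define multilinear maps $u$ on the spaces
$E^n$ by
\begin{multline}\label{ext}
u(e_{i_1},\dots,e_{i_p},e_{j_1},\dots,e_{j_q})\\
=z(e_{i_1},\dots,e_{i_p})\otimes y(e_{j_1}-e_{i_1},\dots,e_{j_q}-e_{i_1}).
\end{multline}
They are compatible with the morphisms of $\zc$, which send basis vectors to
basis vectors. For fixed $i$, the linear map $e_j\mapsto e_j-e_i$ is the
identity on $V^n$. So $u$ agrees with $z\otimes y$ whenever its last $q$
arguments lie in $V^n$. Thus $\Alt u$ extends $x\wedge y$ to $\Lambda^{p+q}E$.
\end{proof}

\subsection{The $S$-operation}
In the constant module $\Bbbk$ every element of degree $2$ is a cocycle. Let
$\omega$ be the $2$-form of the cocycle $-\frac12$. Thus
$\omega(e_j-e_i,e_l-e_i)=-\frac12$ for $i<j<l$.

\begin{lemma}\label{period}
For every cocycle $x$ of a cocyclic module, $S[x]=[\omega\wedge x]$.
\end{lemma}
\begin{proof}
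Let $x$ have degree $p$, and put $D=\sum_j(-1)^jj\,\delta_j$, the sum being
over all cofaces. For $j\ge1$ we have $\lambda\delta_jx=-\delta_{j-1}x$.
Together with $bx=0$ this gives
\begin{align*}
(1-\lambda)Dx&=-\sum_{j=0}^p(-1)^j\delta_jx+(-1)^{p+1}(p+1)\delta_{p+1}x\\
&=(-1)^{p+1}(p+2)\,\delta_{p+1}x .
\end{align*}
Since $\sigma_p\tau\delta_{p+1}x=\sigma_p\delta_p\tau x=(-1)^px$ and
$Nx=(p+1)x$, we get
\[
BDx=-(p+1)(p+2)\,x .
\]
But $(b+B)Dx$ is a coboundary in $\mathrm{Tot}$, so $S[x]$ is the class of
$bDx/((p+1)(p+2))$. The relation $\delta_j\delta_i=\delta_i\delta_{j-1}$ for
$i<j$ gives
\[
bDx=(bD+Db)x=\sum_{i,j}(-1)^{i+j}(i+j)\,\delta_j\delta_ix
=\sum_{0\le i<j\le p+2}(-1)^{i+j}\delta_j\delta_ix .
\]
In the last sum the terms with $i=0$ add up to $-\delta_0bx=0$. The other terms
add up to $(p+1)(p+2)\,\omega\wedge x$ by \eqref{shuffle}. Indeed, for
$I=(i,j)$ we have $\sgn(I,J)=-(-1)^{i+j}$, $\omega_{0I}=-\frac12$ and
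$x_{0J}=\delta_j\delta_ix$.
\end{proof}

\begin{rem}\rm
Reading alternating cochains as forms on a simplex is an idea of Whitney
\cite{Whit}. Connes \cite{Con2} introduced $S$, in another normalization, as
the product with a $2$-cocycle of the ground field. Its expression by the sum
$\sum_{i<j}(-1)^{i+j}\delta_j\delta_i$ is classical (\cite{Loday}, \S2.2). The
form $\omega$ is the orientation cocycle underlying Igusa's formula \cite{Igu}
for the Euler class of $\zc$, which is related to Kontsevich's $2$-form
\cite{Kon}.
\end{rem}

\section{Pairings}\label{s3}
The Hopf algebra enters only through the evaluation map of \cite{Kay1,Ran},
\[
\Psi:C^n_\hc(C,\mc)\otimes C^n_\hc(A,\mc)\longrightarrow C^n(A).
\]
For $x=m\otimes c_0\otimes\dots\otimes c_n$ it is given by
\[
\Psi(x\otimes f)(a_0,\dots,a_n)=f(m,c_0(a_0),\dots,c_n(a_n)).
\]

\begin{lemma}\label{psi}
The map $\Psi$ is a morphism of $\zc$-modules.
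\end{lemma}
\begin{proof}
By the second equation of \eqref{action}, each map $c\mapsto c(a_i)$ is
$\hc$-linear, so $\Psi$ is well defined. The first equation says that $\Psi$
commutes with $\delta_i$ for $i\le n$. Next,
\begin{multline*}
\Psi(\tau x\otimes\tau f)(a_0,\dots,a_n)\\
=f\bigl(m^{(0)},\mathsf S^{-1}(m^{(-1)})m^{(-2)}c_0(a_n),
c_1(a_0),\dots,c_n(a_{n-1})\bigr).
\end{multline*}
This equals $\Psi(x\otimes f)(a_n,a_0,\dots,a_{n-1})$, because
$\mathsf S^{-1}(h^{(2)})h^{(1)}=\epsilon(h)$. So $\Psi$ commutes with $\tau$,
and hence with $\delta_{n+1}=\tau\delta_0$.
\end{proof}

We can now prove the theorem of Nikonov and Sharygin.

\begin{theorem}\label{main}
Let $C$ act on $A$ as in \eqref{action}. For all $p,q\ge0$ the formula
$[x]\smile[y]=[\Psi(x\wedge y)]$ defines a pairing
\[
HC^p_\hc(C,\mc)\otimes HC^q_\hc(A,\mc)\longrightarrow HC^{p+q}(A),
\]
and
\[
S([x]\smile[y])=S[x]\smile[y]=[x]\smile S[y].
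\]
For $q=0$ the pairing with an equivariant trace $\gamma$ is the characteristic
map, which sends $m\otimes c_0\otimes\dots\otimes c_p$ to the functional
$\gamma(m,c_0(a_0)\cdots c_p(a_p))$.
\end{theorem}
\begin{proof}
The pairing is well defined by Lemmas \ref{forms}, \ref{ideal} and \ref{psi}.
The form $\omega$ is scalar-valued and has even degree, so
\[
\omega\wedge\Psi(x\wedge y)=\Psi\bigl((\omega\wedge x)\wedge y\bigr)
=\Psi\bigl(x\wedge(\omega\wedge y)\bigr).
\]
By Lemma \ref{period} these cocycles represent the three classes in the
statement. Finally, by \eqref{value} the value of the $0$-form $\gamma$ in
degree $p$ is the image of $\gamma$ under any map $[0]\to[p]$. Taking
$0\mapsto p$ we get $x\wedge\gamma=x\otimes\delta_0^p\gamma$, and
$(\delta_0^p\gamma)(m,a_0,\dots,a_p)=\gamma(m,a_0\cdots a_p)$.
\end{proof}

\begin{rem}\rm
We did not need $\Psi$ to commute with the codegeneracies. So, as in
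\cite{NS}, the condition $c(1)=\epsilon(c)1$ of \cite{KR,Kay1,Ran} is not
assumed.
\end{rem}

The cap-product of \cite{NS} follows by transposition. Let $HC^\hc_*(A,\mc)$ be
the cyclic homology of the cyclic module $\mc\otimes_\hc A^{\otimes *+1}$. Its
dual space is $HC_\hc^*(A,\mc)$.

\begin{cor}
There is a unique pairing
\[
\frown\;:HC_{p+q}(A)\otimes HC^p_\hc(C,\mc)\longrightarrow HC^\hc_q(A,\mc)
\]
such that $\langle[z]\frown[x],[y]\rangle=\langle[z],[x]\smile[y]\rangle$. It
satisfies $S([z]\frown[x])=S[z]\frown[x]=[z]\frown S[x]$.
\end{cor}
\begin{proof}
Fix a cocycle $x$. The right side of \eqref{shuffle} makes sense for every
$y\in C^q_\hc(A,\mc)$. Applying $\Psi$ to it gives $y\circ T$, for a linear map
$T:A^{\otimes p+q+1}\to\mc\otimes_\hc A^{\otimes q+1}$ independent of $y$. Let
$z$ represent a cycle of Connes' homology complex. By Lemma \ref{ideal} every
coboundary $y$ vanishes on $Tz$, so $Tz$ also represents a cycle. Its class
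satisfies the required identity. Cohomology classes separate homology
classes, so the identity determines $[Tz]$ from $[z]$ and $[x]$. For the same
reason the relations with $S$ follow from Theorem \ref{main}.
\end{proof}

\section{Relation with the Weil algebra}\label{s4}
In \cite{NS} the pairing rests on a computation of the cohomology of the
truncated Weil algebra. We have not used this computation, but it too can be
done with forms.

\subsection{Connecting maps and tautological forms}
In characteristic zero the functor $C_\lambda$ is exact. So an exact sequence
of $\zc$-modules $0\to X'\to X\to X''\to0$ has a connecting map
$\Delta:HC^p(X'')\to HC^{p+1}(X')$. We use the same letter for the connecting
map of its tensor product with a $\zc$-module $Y$.

\begin{lemma}\label{conn}
For cocycles $x$ of $X''$ and $y$ of $Y$, we have
$\Delta[x\wedge y]=\Delta[x]\wedge[y]$.
\end{lemma}
\begin{proof}
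Lift the cochain $x\circ\partial$ to $z:\Lambda^{p+1}E\to X$. Then $\Delta[x]$
is the class of the restriction $z|_V$. Define $u$ from $z$ and $y$ as in
\eqref{ext}, so that $\Alt u$ restricts to $z|_V\wedge y$. It remains to check
that $\Alt u$ lifts $(x\wedge y)\circ\partial$. The image of
$u(e_{i_0},\dots,e_{i_{p+q}})$ in $X''\otimes Y$ is
$(x\otimes y)(v_1,\dots,v_{p+q})$, where $v_r=e_{i_r}-e_{i_0}$. Alternating in
the last $p+q$ arguments gives $(x\wedge y)\circ\partial$, which is already
alternating in all of them.
\end{proof}

Let $\iota_n$ be the identity of $\Lambda^nV$, regarded as an $n$-form. For the
exact sequence
\begin{equation}\label{koszul}
0\longrightarrow\Lambda^nV\longrightarrow\Lambda^nE
\xrightarrow{\ \partial\ }\Lambda^{n-1}V\longrightarrow0
\end{equation}
we have $\Delta[\iota_{n-1}]=[\iota_n]$, since the identity of $\Lambda^nE$
lifts $\iota_{n-1}\circ\partial$.

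\begin{lemma}\label{thom}
If $X$ is cocyclic, then $[x]\mapsto[\iota_n\wedge x]$ is an isomorphism
$HC^p(X)\to HC^{p+n}(\Lambda^nV\otimes X)$ for all $n\ge0$ and $p\in\mathbb Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{conn} this map is a composite of connecting maps of the
sequences \eqref{koszul} tensored with $X$. So it is enough to show that
$C_\lambda(\Lambda^nE\otimes X)$ is acyclic for $n\ge1$. This complex is a
direct summand of $C_\lambda(E\otimes Z)$, where $Z=E^{\otimes n-1}\otimes X$.
The module $Z$ is cosimplicial, because $E$ and $X$ are.

Rotations permute the $e_i$ freely and transitively. Hence a cochain
$\sum e_i\otimes z_i$ of degree $l$ is determined by $z_l\in Z^l$, which is
arbitrary. The last coface omits the last vertex, and the other cofaces send
the last vertex to the last vertex. Therefore
$C_\lambda(E\otimes Z)\cong(Z,b')$, and this complex is contracted by
$(-1)^l\sigma_l:Z^{l+1}\to Z^l$.
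\end{proof}

\subsection{Cohomology of $W_n(X)$ and $S$-operations}
The Weil algebra of $C$ is the free nonunital algebra on symbols $\li_c$ of
degree $1$ and $\lw_c$ of degree $2$, linear in $c$. Its differential is
\[
\li_c\mapsto\lw_c-\li_{c^{(1)}}\li_{c^{(2)}},\qquad
\lw_c\mapsto\lw_{c^{(1)}}\li_{c^{(2)}}-\li_{c^{(1)}}\lw_{c^{(2)}}.
\]
In \cite{NS} it is tensored with $\mc$ over $\hc$ and divided by twisted graded
commutators. The result is the case $X=C^*_\hc(C,\mc)$ of the following
definition.

\begin{df}
For a $\zc$-module $X$, the complex $W(X)$ is spanned by the tensors
$x\otimes u$, where $x\in X^l$ and $u=u_0\dots u_l$ is a word in $\li,\lw$,
subject to
\[
x\otimes u_0u'=(-1)^{|u_0||u'|}\,\tau x\otimes u'u_0 .
\]
The letter $u_j$ contributes to the differential the sign
$(-1)^{|u_0\dots u_{j-1}|}$ times
\[
x\otimes u[\lw]-\delta_jx\otimes u[\li\li]\quad(u_j=\li),\qquad
\delta_jx\otimes(u[\lw\li]-u[\li\lw])\quad(u_j=\lw),
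\]
where the brackets show what replaces $u_j$. The words with more than $n$
letters $\lw$ span a subcomplex $W_{>n}(X)$, and $W_n(X)=W(X)/W_{>n}(X)$.
\end{df}

For $X=C^*_\hc(C,\mc)$ the next statement is Theorem 5 of \cite{NS}.

\begin{theorem}\label{weil}
There are maps $\theta_n:HC^p(X)\to H^{p+2n+1}(W_n(X))$, $n\ge0$,
$p\in\mathbb Z$, natural in the $\zc$-module $X$. If $X$ is cocyclic, they are
isomorphisms, and the projection $\pi_n:W_n(X)\to W_{n-1}(X)$ satisfies
$\pi_n\theta_n=\theta_{n-1}S$.
\end{theorem}
\begin{proof}
Place the points of $[l]$ on an oriented circle. Let $F^l$ have as a basis the
arcs $f_0,\dots,f_l$, where $f_j$ runs from $j-1$ to $j$ modulo $l+1$. A
morphism of $\zc$ subdivides each arc, and sending the arc to the sum of its
pieces makes $F$ a $\zc$-module. The map $f_j\mapsto\bar f_j=e_j-e_{j-1}$ sends
$F$ onto $V$. Its kernel is the constant module spanned by $\phi=\sum f_j$. So
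there are exact sequences
\begin{equation}\label{arcs}
0\longrightarrow\Lambda^{n-1}V\xrightarrow{\ \phi\wedge\ }\Lambda^nF
\longrightarrow\Lambda^nV\longrightarrow0 .
\end{equation}
Denote their connecting maps by $\Delta_n$.

If the letters $\lw$ of $u$ stand in the places $j_1<\dots<j_r$, identify
$x\otimes u$ with
\[
(-1)^{j_1+\dots+j_r}f_{j_1}\wedge\dots\wedge f_{j_r}\otimes x
\in(\Lambda^rF\otimes X)^l .
\]
This is the sign rule for writing a letter $\lw$ in place $j$ as $f_j\li$, with
$f_j$ odd, and moving the $f_j$ to the left. The defining relation of $W(X)$
becomes $\lambda=1$. The replacements $\li\mapsto\lw$ add up to $\phi\wedge$.
Since $\delta_jf_j=f_j+f_{j+1}$, the remaining contribution of $u_j$ is
$-(-1)^{r+j}\delta_j$ for either letter. Thus the differential is
$\phi\wedge-(-1)^rb'$. The operator $N$ identifies the coinvariants of $\lambda$
with its invariants, and $Nb'=bN$. Therefore
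\[
W_n(X)\cong\bigoplus_{r=0}^nC_\lambda(\Lambda^rF\otimes X),
\]
with differential $\phi\wedge-(-1)^rb$ and with $C^l_\lambda$ in degree $l+r+1$.

By \eqref{arcs}, the complex $\Lambda^0F\to\dots\to\Lambda^nF$ is a resolution
of $\Lambda^nV$. So projecting the last component gives
\begin{equation}\label{top}
H^{p+2n+1}(W_n(X))\cong HC^{p+n}(\Lambda^nV\otimes X).
\end{equation}
Using this identification, put
\[
\theta_n[x]=\frac{(-1)^{n(n+1)/2}}{n!}\,[\iota_n\wedge x].
\]
For cocyclic $X$ this is an isomorphism by Lemma \ref{thom}.

A cocycle $(z_0,\dots,z_n)$ of $W_n(X)$ satisfies
$bz_n=(-1)^n\phi\wedge z_{n-1}$. Hence \eqref{top} turns $\pi_n$ into
$(-1)^n\Delta_n$, and we must compute $\Delta_n[\iota_n]$. The cocycle
$\iota_1=e_1-e_0$ lifts to the cochain $\frac12(f_1-f_0)$, and
\[
b(f_1-f_0)=(f_2-f_0-f_1)-(f_1+f_2-f_0)+(f_1-f_2-f_0)=-\phi .
\]
So $\Delta_1[\iota_1]=[\omega]$. For general $n$ consider the map
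$\Lambda^nF\to F\otimes\Lambda^{n-1}V$,
\[
g_1\wedge\dots\wedge g_n\mapsto\sum_j(-1)^{j-1}g_j\otimes
\bar g_1\wedge\dots\wedge\widehat{\bar g_j}\wedge\dots\wedge\bar g_n .
\]
It sends the $n$-th sequence \eqref{arcs} to the first one tensored with
$\Lambda^{n-1}V$. On the left terms it is the identity, and on the right terms
it is the form $n\,\iota_1\wedge\iota_{n-1}$. Lemma \ref{conn} now gives
$\Delta_n[\iota_n]=n[\omega\wedge\iota_{n-1}]$, and then
\[
\Delta_n[\iota_n\wedge x]=n[\iota_{n-1}\wedge\omega\wedge x].
\]
By Lemma \ref{period} this says that $\pi_n\theta_n=\theta_{n-1}S$.
\end{proof}

\begin{rem}\rm
The plan of this proof is that of \cite{Crain} and \cite{NS}. The complex
$C_\lambda(\Lambda^{n+1}E\otimes X)$ is spanned by cyclic words cut in $n+1$
places, which are the reduced cyclic $n$-chains of the cobar algebra of $C$.
In this way \eqref{koszul} and \eqref{arcs} become the two exact sequences
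used there, and $\theta_n$ is their $\alpha_n^{-1}$ with the scalar factors
fixed. Here exactness is a matter of linear algebra. The description of $S$ by
the cellular complex $F\to E$ of the circle is used by Kaledin \cite{Kal}.
\end{rem}

\section{Comparison with other constructions}\label{s5}
Put $n=p+q$. If we evaluate $x\wedge y$ on the basis
$e_0-e_n,\dots,e_{n-1}-e_n$ of $V^n$, we get the following variant of
\eqref{shuffle}:
\[
\binom{n}{p}\,x\wedge y=\sum_{I\sqcup J=\{0,\dots,n-1\}}
\sgn(I,J)\;x_{In}\otimes y_{Jn}.
\]
After applying $\Psi$, the right side is the shuffle formula that Rangipour
(\cite{Ran}, \S4) gives for the product of \cite{KR}, up to the sign
$(-1)^{pq}$ coming from the order of the factors. So our cocycle is a rescaling
of theirs. What the forms supply is a short proof of its properties.

We turn to the pairing $\sharp'$ of \cite{NS}. Let $A=R/K$, where $R$ is an
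$\hc$-module algebra and $K$ is an invariant ideal, and let $\rho:A\to R$ be an
$\hc$-linear section. A higher trace $t$ of degree $q$ is a functional on
$\mc\otimes_\hc R/K^{n+1}$ if $q=2n$, and on $\mc\otimes_\hc K^{n+1}$ if
$q=2n+1$. We use only its trace property
\[
t(m\otimes vr)=t(m^{(0)}\otimes\mathsf S^{-1}(m^{(-1)})(r)\,v),\qquad r\in R.
\]

Put $Y=C^*_\hc(A,\mc)$. For a word $u$ of degree $d+1$ define $t_u\in Y^d$ as
follows. Use up the arguments $a_0,\dots,a_d$ from left to right, replacing
each $\li$ by $\rho(a_s)$ and each $\lw$ by
\[
\kappa(a_s,a_{s+1})=\rho(a_s)\rho(a_{s+1})-\rho(a_sa_{s+1})\in K,
\]
and apply $t$ to the product. For odd $q$ we do this only for words with more
than $n$ letters $\lw$. If these letters stand in the places $j_1<\dots<j_r$,
put $\delta_u=\delta_{j_1}\cdots\delta_{j_r}$. For any $\zc$-module $X$ let
\[
\Theta(x\otimes u)=N(\delta_ux\otimes t_u)\in C^d_\lambda(X\otimes Y).
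\]
By the trace property, the defining relation of $W(X)$ changes
$\delta_ux\otimes t_u$ by $\lambda^{|u_0|}$. So $\Theta$ is well defined on
$W_n(X)$ for even $q$, and on $W_{>n}(X)$ for odd $q$.

Consider the image of the differential of $x\otimes u$ before $N$ is applied.
A letter $\li$ with argument $a_s$ contributes
$-(-1)^s\delta_s(\delta_ux\otimes t_u)$, by the definition of $\kappa$. A letter
$\lw$ with arguments $a_s,a_{s+1}$ contributes
$-(-1)^s(\delta_s-\delta_{s+1})(\delta_ux\otimes t_u)$, because
$\delta_s\delta_ux=\delta_{s+1}\delta_ux$ and
\[
\kappa(a,a')\rho(a'')-\rho(a)\kappa(a',a'')=\kappa(a,a'a'')-\kappa(aa',a'').
\]
The sum is $-b'(\delta_ux\otimes t_u)$. Hence $\Theta$ carries the Weil
differential to $-b$.

Define $T_X:HC^p(X)\to HC^{p+q}(X\otimes Y)$ as $\Theta\theta_n$ for even $q$.
For odd $q$, insert between $\theta_n$ and $\Theta$ the connecting map of
\[
0\to W_{>n}(X)\to W(X)\to W_n(X)\to0 .
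\]
For $X=C^*_\hc(C,\mc)$, the map $\Psi\Theta$ substitutes $\rho(c(a))$ for
$\li_c$ and $\kappa(c^{(1)}(a),c^{(2)}(a'))$ for $\lw_c$, and then applies $t$
and $N$. This is the recipe of \cite{NS}, \S3.3. So, with the normalization of
Theorem \ref{weil},
\[
[x]\,\sharp'\,t=\Psi T_X[x].
\]
For $X=\Bbbk$ the same recipe evaluates $t$ on the Chern--Simons form ($q$
even) or on the Chern form ($q$ odd). This is Quillen's rule \cite{Quil} for
the cohomology class of a higher trace, and we normalize that class by
$[t]=T_\Bbbk[1]\in HC^q_\hc(A,\mc)$.

The comparison is now a dimension shifting argument, of the kind used in
Kaygun's uniqueness theorem \cite{Kay2}.

\begin{prop}
For every higher trace $t$ of degree $q$ and every $[x]\in HC^p_\hc(C,\mc)$, we
have $[x]\,\sharp'\,t=\pm[x]\smile[t]$. The sign depends only on $p$ and $q$.
\end{prop}
\begin{proof}
The maps $T_X$ are natural in $X$, and they commute with connecting maps up to
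signs that depend only on the degrees. For multiplication by $\iota_n$ this is
Lemma \ref{conn} and graded commutativity. The other factors of $T_X$ come from
natural chain maps, or a natural short exact sequence, of exact functors
of~$X$.

Since $\iota_0=1$ and $[\iota_p]=\Delta[\iota_{p-1}]$, Lemma \ref{conn} and
induction on $p$ give $T_{\Lambda^pV}[\iota_p]=\pm[\iota_p]\wedge[t]$. A
$p$-cocycle $x$ is a morphism $\Lambda^pV\to X$ that sends $\iota_p$ to $x$. So
$T_X[x]=\pm[x]\wedge[t]$ by naturality, and it remains to apply $\Psi$.
\end{proof}

\end{document}
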